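\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ol}{\overline}

\title[Zero entropy groups via torsion-free groups]
{Virtual invariants of zero entropy groups via finitely generated torsion-free groups}
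\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a group $G$ of zero entropy automorphisms of a compact K\"ahler manifold $X$. When $\Aut^0(X)$ is compact, a theorem of Dinh, Lin, Oguiso and Zhang computes the virtual derived length $\ell_\vir(G)$ and the virtual nilpotency class $c_\vir(G)$ from the actions of $G$ on the cohomology and on the Albanese torus. We give a short proof, in which $G$ is replaced by a finitely generated torsion-free group. The same device yields their bounds in terms of the Kodaira dimension. Separately, we deduce from the mixed Hodge index theorem the conjecture on which their bound $c_\vir(G)\le \dim X-\kappa(X)$ was conditional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact K\"ahler manifold of dimension $n\ge 1$ and Kodaira dimension $\kappa(X)$. By the work of Gromov and Yomdin~\cite{Gr,Yo}, an automorphism of $X$ has zero topological entropy exactly when it acts on $H^\bullet(X,\C)$ with spectral radius $1$. A group $G\le\Aut(X)$ made of such automorphisms is called a \emph{zero entropy subgroup}. Dinh, Lin, Oguiso and Zhang studied the cohomological action of these groups in~\cite{DLOZ1}, and the groups themselves in~\cite{DLOZ2}.

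Our purpose is to simplify the proof of the main theorem of the second paper, \cite[Theorem 1.4]{DLOZ2}, and of the bounds derived from it, \cite[Corollaries 1.5, 1.6 and Theorem 1.7]{DLOZ2}.

\subsection{Virtual and essential invariants}
\hfill

The derived series and the lower central series of a group $H$ are indexed so that
$$H^{(0)}=\Gamma_0H=H,\qquad H^{(i+1)}=[H^{(i)},H^{(i)}],\qquad \Gamma_{i+1}H=[H,\Gamma_iH].$$
The index of the first trivial term (or $\infty$) is the \emph{derived length} $\ell(H)$, respectively the \emph{nilpotency class} $c(H)$. The letter $\iota$ will stand for either $\ell$ or $c$. The \emph{virtual} invariant $\iota_\vir(H)$ is the least value of $\iota$ on the finite index subgroups of $H$.

For a zero entropy subgroup $G$, put $G_0:=G\cap\Aut^0(X)$, where $\Aut^0(X)$ is the identity component of $\Aut(X)$. The \emph{essential} invariant of $G$ is
\begin{equation}\label{e:ess}
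\iota_\ess(G,X)=\iota_\vir(G/G_0)=\iota_\vir(G|_V),\qquad V:=H^{1,1}(X,\R),
\end{equation}
where $G|_Y$ denotes the group of transformations that $G$ induces on $Y$. This is a restatement of the original definition. There $\iota_\ess(G,X)$ is the common value of $\iota(G'/G'_0)$ for all sufficiently small finite index subgroups $G'\le G$, and these satisfy $G'/G'_0\simeq G'|_V$; see~\cite[Proposition 2.6]{DLOZ1}.

The main theorem is the following. Here $a:X\to A_X$ is the Albanese map.

\begin{theorem}[{\cite[Theorem 1.4]{DLOZ2}}]\label{t:main}
Suppose that $\Aut^0(X)$ is a complex torus. Then any zero entropy subgroup $G\le\Aut(X)$ satisfies
\begin{align*}
\ell_\vir(G)&=\max\{\ell_\ess(G,X),\ \ell_\vir(G|_{A_X})\},\\
c_\vir(G)&=\max\{c_\ess(G,X),\ c_\vir(G|_{A_X})\}.
\end{align*}
\end{theorem}

As in~\cite{DLOZ2}, we start from the fact that $G\to G|_V\times G|_{A_X}$ has finite kernel. The difficulty is that this kernel may lie in every finite index subgroup, because $G$ may contain the divisible group $\Aut^0(X)$. In~\cite[\S2.2]{DLOZ2} it is overcome by making the closures of suitable commutator subgroups connected, through a minimality argument and a separate construction for each of the two series. We observe instead that virtual invariants are also unchanged on passing to a \emph{dense} subgroup. This extra freedom lets us make the group finitely generated and torsion-free (Lemma~\ref{l:key}), and then the kernel is trivial.

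\subsection{Upper bounds}
\hfill

To draw numerical bounds from Theorem~\ref{t:main}, one has to control the essential invariants. For this, \cite{DLOZ2} quotes the inequality $\ell_\ess(G,X)\le n-1$ from~\cite[Theorem 1.2]{DLOZ1}, and assumes the following stronger statement as a conjecture~\cite[Conjecture 1.2]{DLOZ2}. We prove it in \S\ref{s:ess}. It plays no part in the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:ess}
Any zero entropy subgroup $G\le\Aut(X)$ satisfies $c_\ess(G,X)\le n-1$.
\end{theorem}

We thus obtain \cite[Theorem 1.7]{DLOZ2} without its conjectural hypothesis.

\begin{theorem}\label{t:class}
The following hold for any zero entropy subgroup $G\le\Aut(X)$.
\begin{enumerate}
\item If $\Aut^0(X)$ is a complex torus, then $c_\vir(G)\le n$, and equality forces $X$ to be a complex torus.
\item We have $c_\ess(G,X)\le c_\vir(G)\le n-\kappa(X)$.
\item If $\kappa(X)\ge0$ and $c_\vir(G)=n-\kappa(X)$, then the action of $G$ lifts to a smooth K\"ahler modification $X'\to X$ on which the Iitaka fibration is holomorphic and $G$-equivariant, with a complex torus as general fiber.
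\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:length}
For a zero entropy subgroup $G\le\Aut(X)$, we have the optimal bounds
$$\ell_\vir(G)\le
\begin{cases}
\lceil\log_2(n+1)\rceil & \text{if $\Aut^0(X)$ is a complex torus},\\
\lceil\log_2(n-\kappa(X)+1)\rceil & \text{if $\kappa(X)\ge0$}.
\end{cases}$$
\end{corollary}

The integer $\lceil\log_2(d+1)\rceil$ equals $d$ for $0\le d\le2$ and is at most $d-1$ for $d\ge3$. So this contains \cite[Corollaries 1.5 and 1.6]{DLOZ2}, in particular the bound $\ell_\vir(G)\le n-\kappa(X)$, which is vacuous when $\kappa(X)=-\infty$.

\subsection{Related work}
\hfill

The geometric steps towards Theorem~\ref{t:class} follow~\cite{DLOZ2}: Ueno's fibration of the Albanese image, the ramification of $a$, and the Iitaka fibration. The group theory is what changes. Lemma~\ref{l:key} replaces both the connectedness lemma and the counting of finite index subgroups \cite[Lemmas 2.1 and 2.5--2.7]{DLOZ2}, and the group ring computations of \cite[\S\S3.1--3.2]{DLOZ2} are not needed. For groups that are already finitely generated, the removal of a finite kernel is classical; see also~\cite[Theorem 2.2]{DLOZ1}. For finitely generated nilpotent groups acting faithfully on algebraic varieties, the bound $\ell_\vir\le\dim$ was proved by other methods by Abboud~\cite{Ab}, and extended to birational actions by Golota~\cite{Go}.

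We know of no earlier proof of Theorem~\ref{t:ess}. Ours rests on a version for groups of the growth bound $O(m^{2(n-1)})$ that \cite[Theorem 1.1]{DLOZ1} gives for the iterates of one automorphism. The closest arguments are those of Hu--Jiang~\cite{HJ} and Hu~\cite{Hu}, who control the degrees of the iterates of a map through the Hodge index theorem. In particular, \eqref{e:step} below is of the same kind as \cite[Theorem 1.8]{Hu}. We also borrow Auerbach's choice of a basis of maximal determinant, the selection of a doubling scale used for instance by Kleiner~\cite{Kl}, and the comparison of growth with distortion found in~\cite{CC,CFKP}.

\subsection{Terminology and notation}
\hfill

Manifolds are connected. A bar denotes closure in the \emph{ordinary} topology of a Lie group. An automorphism $g$ of $X$ acts on cohomology by $(g^{-1})^*$, and on $A_X$ by the unique affine map which makes $a$ equivariant. Both actions are continuous, and $\Aut^0(X)$ acts trivially on cohomology and by translations on $A_X$. In particular, the closure of a zero entropy subgroup has zero entropy.

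We call $G\le\Aut(X)$ \emph{unipotent} if all its elements act unipotently on $H^\bullet(X,\C)$. We write $\UT_N$ for the group of upper unitriangular $N\times N$ matrices, which has class $N-1$. By Kolchin's theorem, a group of unipotent matrices over a field is conjugate to a subgroup of $\UT_N$. \emph{General} (resp.\ \emph{very general}) means outside a finite (resp.\ countable) union of proper analytic subsets.

\section{Preliminary results}\label{s:prelim}

\subsection{Formal properties of virtual invariants}

\begin{lemma}\label{l:formal}
The invariant $\iota_\vir$ does not increase on passing to a subgroup or a quotient, and $\iota_\vir(H_1\times H_2)=\max\{\iota_\vir(H_1),\iota_\vir(H_2)\}$. It is unchanged on passing to a finite index subgroup, or to the closure inside a Lie group.
\end{lemma}

\begin{proof}
Only the last point needs comment. If $H'$ has finite index in $H$, then $\ol{H'}$ has finite index in $\ol H$. Moreover $\iota(\ol{H'})=\iota(H')$, since the condition $\iota\le m$ is a commutator identity, and identities extend to the closure.
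\end{proof}

\subsection{Automorphisms of compact K\"ahler manifolds}
\hfill

We use three classical results of Fujiki and Lieberman.
\begin{itemize}
\item[(F1)] The stabilizer of a K\"ahler class in $\Aut(X)$ contains $\Aut^0(X)$ with finite index; see \cite[Theorem 4.8]{Fu} or \cite[Proposition 2.2]{Li}.
\item[(F2)] If $\Aut^0(X)$ is a complex torus, then it acts on $A_X$ with finite kernel~\cite[Theorem 5.5]{Fu}.
\item[(F3)] If $\kappa(X)\ge0$, then $\Aut^0(X)$ is a complex torus~\cite[Corollary 5.11]{Fu}.
\end{itemize}
The next two lemmas are standard. The first is proved by the congruence argument of Minkowski and Serre.

\begin{lemma}\label{l:unip}
A zero entropy subgroup has a unipotent subgroup of finite index. If $G$ is unipotent, then $G|_V$ is finitely generated and nilpotent.
\end{lemma}

\begin{proof}
Take the kernel of the action modulo $3$ on the lattice $H^\bullet(X,\Z)/\mathrm{torsion}$. Each of its elements acts as $\Id+3M$, where $M$ is an integer matrix with eigenvalues of modulus at most $2/3$. Then $M^k\to0$, so $M$ is nilpotent.

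By Kolchin's theorem over $\mathbb Q$, a unipotent $G$ acts through $\UT_N(\Z)$ in a suitable basis of the lattice. All subgroups of $\UT_N(\Z)$ are finitely generated and nilpotent.
\end{proof}

\begin{lemma}\label{l:torus}
A group of automorphisms of a $d$-dimensional complex torus, all with unipotent linear part, is nilpotent of class at most $d$.
\end{lemma}

\begin{proof}
The lifts of its elements to $\C^d$ form a group of affine maps $v\mapsto Lv+b$, that is, of unipotent matrices $\left(\begin{smallmatrix}L&b\\0&1\end{smallmatrix}\right)$. This group is conjugate to a subgroup of $\UT_{d+1}(\C)$.
\end{proof}

\subsection{A reduction lemma}

\begin{lemma}\label{l:key}
Suppose that $\Aut^0(X)$ is a complex torus, and let $G\le\Aut(X)$ have zero entropy. Then $\ol G$ contains a finitely generated torsion-free group $\Lambda$ such that $\iota_\vir(\Lambda)=\iota_\vir(G)$ and $\Lambda\to\GL(V)\times\Aut(A_X)$ is injective.
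\end{lemma}

\begin{proof}
The kernel $K$ of $\Aut(X)\to\GL(V)\times\Aut(A_X)$ is finite by (F1) and (F2), so its centralizer has finite index in $\Aut(X)$. By Lemmas~\ref{l:formal} and~\ref{l:unip}, we may assume that $G$ is unipotent and centralizes $K$. Both properties pass to $\ol G$, so we may also assume that $G$ is closed. The groups $G|_V$ and $G|_{A_X}$ are nilpotent by Lemmas~\ref{l:unip} and~\ref{l:torus}, as $H^1(A_X,\C)=H^1(X,\C)$. Since $G\cap K$ is central in $G$, the group $G$ is nilpotent.

The quotient $G/G_0$ is finitely generated by (F1) and Lemma~\ref{l:unip}. The group $G_0$ is closed in a compact torus, so it is the product of a finite group and a real torus, and the latter has a dense cyclic subgroup. Hence $G$ has a finitely generated dense subgroup. Like any finitely generated nilpotent group, this subgroup has a torsion-free subgroup $\Lambda$ of finite index~\cite[5.4.15]{Ro}, again finitely generated. Then $\Lambda\cap K=1$, and $\iota_\vir(\Lambda)=\iota_\vir(G)$ by Lemma~\ref{l:formal}.
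\end{proof}

\section{Virtual derived length and virtual nilpotency class}\label{s:vir}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The group $\Lambda$ of Lemma~\ref{l:key} embeds in $\ol{G|_V}\times\ol{G|_{A_X}}$, while $G|_V$ and $G|_{A_X}$ are quotients of $G$. By Lemma~\ref{l:formal},
$$\iota_\vir(G)=\iota_\vir(\Lambda)\le\max\{\iota_\vir(G|_V),\ \iota_\vir(G|_{A_X})\}\le\iota_\vir(G).$$
In view of~\eqref{e:ess}, this gives both formulas.
\end{proof}

\subsection{Invariant subvarieties of the Albanese torus}
\hfill

For an irreducible subvariety $Z\subset A_X$, let $T_Z$ be the largest subtorus with $Z+T_Z=Z$. By Ueno's theorem, $Z/T_Z$ is a point or a variety of general type, and therefore has finitely many automorphisms~\cite[Theorem 10.9 and \S14]{Ue}.

\begin{lemma}\label{l:Z}
In the setting of Theorem~\ref{t:main}, suppose that a finite index subgroup of $G$ preserves an irreducible subvariety $Z\subset A_X$. Then
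$$c_\vir(G)\le m:=\max\{c_\ess(G,X),\ \dim T_Z\}.$$
\end{lemma}

\begin{proof}
An automorphism of $A_X$ preserving $Z$ normalizes $T_Z$, so it acts on $Z/T_Z$. After passing to a finite index subgroup, we may thus assume that $G$ preserves a translate $P$ of $T_Z$. We may also assume that $G$ is unipotent and, by~\eqref{e:ess}, that $\Gamma_mG\le\Aut^0(X)$. Then $\Gamma_mG$ acts on $A_X$ by translations, and it fixes $P$ pointwise by Lemma~\ref{l:torus}. So it acts trivially on $A_X$, and Theorem~\ref{t:main} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}(1)]
We have $c_\ess(G,X)\le n-1$ by Theorem~\ref{t:ess}. Lemma~\ref{l:Z} with $Z=a(X)$ therefore gives $c_\vir(G)\le n$.

If equality holds, then $\dim T_{a(X)}=n$, so $a(X)$ is a translate of an $n$-dimensional subtorus. Since $a(X)$ lies in no translate of a proper subtorus, $a$ is surjective and $\dim A_X=n$. Suppose that the ramification divisor of $a$ is non-empty. Its image is $G$-invariant and has dimension less than $n$. Applying Lemma~\ref{l:Z} to an irreducible component of this image, we get $c_\vir(G)\le n-1$, a contradiction. So $a$ is a finite \'etale cover, and $X$ is a complex torus.
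\end{proof}

\subsection{Bounds involving the Kodaira dimension}
\hfill

Assume that $\kappa(X)\ge0$ and put $d:=n-\kappa(X)$. For $m$ large and divisible, $|mK_X|$ defines the Iitaka fibration, and $\Aut(X)$ acts on its base through a finite group; see \cite[Theorem 14.10]{Ue} and, in the K\"ahler case, \cite[Corollary 2.4]{NZ}. Canonical resolution~\cite[Theorem 13.2]{BM} of the base and then of the graph gives $\Aut(X)$-equivariant holomorphic maps
$$X\longleftarrow X'\overset{f}{\longrightarrow}B,$$
where $X'$ is a smooth K\"ahler modification of $X$ and $f$ is an Iitaka fibration. A very general fiber of $f$ is a $d$-dimensional manifold of Kodaira dimension $0$. An automorphism has the same entropy on $X$ and on $X'$, since dynamical degrees are bimeromorphic invariants~\cite[Theorem 1.1]{DNT}.

\begin{proof}[Proof of Theorem~\ref{t:class}(2) and (3)]
The inequality $c_\ess(G,X)\le c_\vir(G)$ is clear from~\eqref{e:ess}. For the rest we may assume that $\kappa(X)\ge0$. By (F3), Lemma~\ref{l:key} provides a group $\Lambda$. We replace it by a finite index subgroup acting trivially on $B$.

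The fixed locus in $X'$ of a non-trivial element of $\Lambda$ is a proper analytic subset, so it does not contain a general fiber of $f$. As $\Lambda$ is countable, it acts \emph{faithfully} on a very general fiber $F$. If $d=0$, then $\Lambda=1$ and we are done. Otherwise $\Lambda$ is a zero entropy subgroup of $\Aut(F)$, because entropy does not increase on restriction to a closed invariant subset. By (F3) and Theorem~\ref{t:class}(1) for $F$,
$$c_\vir(G)=c_\vir(\Lambda)\le d,$$
and equality forces $F$ to be a complex torus.

In that case a general fiber $F'$ is a K\"ahler manifold diffeomorphic to $F$, hence also a complex torus; we recall the known argument (cf.~\cite{Ca}). The Albanese map of $F'$ induces an isomorphism on $H^1(\,\cdot\,,\Z)$, hence on the integral cohomology rings, which are exterior algebras. So it has degree one. It is also finite, since a K\"ahler class of $F'$ is a pullback. Thus it is an isomorphism.
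\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:length}]
In any group $H$ we have $H^{(i)}\le\Gamma_{2^i-1}H$ \cite[proof of 5.1.12]{Ro}, so
\begin{equation}\label{e:log}
\ell(H)\le\lceil\log_2(c(H)+1)\rceil.
\end{equation}
The bounds now follow from Theorem~\ref{t:class}.

For optimality (cf.~\cite[\S4.2]{DLOZ1}), take a point $e$ of infinite order on an elliptic curve $E$. The group $\UT_{d+1}(\Z)$ acts on $E^d\times\{e\}\subset E^{d+1}$ faithfully and with zero entropy. Any finite index subgroup contains a non-trivial power of each elementary matrix of $\UT_{d+1}(\Z)$, so it has class $d$ and derived length $\lceil\log_2(d+1)\rceil$. Products with manifolds of general type give examples of every Kodaira dimension $\kappa\ge0$.
\end{proof}

\begin{remark}
The bounds on $\ell_\vir$ stated in~\cite{DLOZ2} do not require \S\ref{s:ess} if one quotes $\ell_\ess(G,X)\le n-1$ from~\cite{DLOZ1}, as is done there. Indeed, by~\eqref{e:log}, the proof of Lemma~\ref{l:Z} with $G^{(m)}$ in place of $\Gamma_mG$ and $Z=a(X)$ gives $\ell_\vir(G)\le\max\{n-1,\lceil\log_2(n+1)\rceil\}$. Applied to the action of $\Lambda$ on $F$, this gives $\ell_\vir(G)\le n-\kappa(X)$.
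\end{remark}

\section{The essential nilpotency class}\label{s:ess}

This section proves Theorem~\ref{t:ess}, and uses only Lemma~\ref{l:unip} from the previous two. Automorphisms of a curve act trivially on $V$, so we assume that $n\ge2$.

For $\alpha,\beta\in V$, write $\alpha\le\beta$ if $\beta-\alpha$ is nef, that is, lies in the closure of the K\"ahler cone. A product of $n$ classes is identified with a real number. On K\"ahler classes it is positive, and increasing in each factor.

\subsection{A consequence of the Hodge index theorem}
\hfill

Let $\Theta$ be a product of $n-2$ K\"ahler classes, and put $q(x,y):=\Theta xy$ for $x,y\in V$. The mixed Hodge index theorem (\cite{Gr90}, \cite[Theorem A]{DN}) says that $q$ is negative definite on the $q$-orthogonal complement of any K\"ahler class.

\begin{lemma}\label{l:hodge}
If $x,y,\beta,\Omega$ are K\"ahler classes and $\beta\le\Omega$, then
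$$\left(\frac{q(x,\beta)}{q(x,\Omega)}-\frac{q(y,\beta)}{q(y,\Omega)}\right)^2\le\frac{2\,q(x,y)\,q(\Omega,\Omega)}{q(x,\Omega)\,q(y,\Omega)}.$$
\end{lemma}

\begin{proof}
Rescale $x$ and $y$ so that $q(x,\Omega)=q(y,\Omega)=1$. Put $\tau:=q(\beta,\Omega)/q(\Omega,\Omega)\in[0,1]$. The classes $\delta:=x-y$ and $\beta':=\beta-\tau\Omega$ are orthogonal to $\Omega$, and
$$-q(\delta,\delta)\le2q(x,y),\qquad -q(\beta',\beta')=\tau^2q(\Omega,\Omega)-q(\beta,\beta)\le q(\Omega,\Omega).$$
Since $q(\delta,\beta)=q(\delta,\beta')$, the lemma follows from the Cauchy--Schwarz inequality for $-q$.
\end{proof}

\subsection{Growth of degrees in a unipotent group}
\hfill

Let $G\le\Aut(X)$ be unipotent and put $U:=G|_V$. Fix a K\"ahler class $\omega$ and, by Lemma~\ref{l:unip}, a finite generating set $S=S^{-1}$ of $U$ containing $1$. Thus $S^R$ is the set of elements of word length at most $R$.

\begin{proposition}\label{p:growth}
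There is a constant $C$ such that, for infinitely many integers $R\ge1$,
$$\omega^{n-1}\cdot u\omega\le CR^{2(n-1)}\qquad\text{for all }u\in S^R.$$
\end{proposition}

\begin{proof}
For numbers or classes, $\alpha\lesssim\beta$ will mean $\alpha\le C\beta$ with $C>0$ depending only on $X$, $S$ and $\omega$. We write $\alpha\asymp\beta$ if $\alpha\lesssim\beta\lesssim\alpha$.

We first construct an almost invariant K\"ahler class. Let $r$ be the dimension of the span of the orbit $U\omega$. Fix a determinant on this span and put
$$D(R):=\max\big\{|\det(u_1\omega,\dots,u_r\omega)|\ :\ u_1,\dots,u_r\in S^R\big\}.$$
This is positive for large $R$. By Kolchin's theorem, any product of $\dim V$ operators $s-\Id$ with $s\in S$ vanishes. Expanding a word in terms of these operators shows that $\|u\|\lesssim R^{\dim V}$ for $u\in S^R$, so $D(R)\lesssim R^N$ for some $N$. Consequently $0<D(2R)\le2^{N+1}D(R)$ for infinitely many $R$.

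Take such an $R$, choose $u_1,\dots,u_r\in S^R$ realizing $D(R)$, and set
$$\Omega:=u_1\omega+\dots+u_r\omega,\qquad b_k:=\omega^k\,\Omega^{n-k}\quad(0\le k\le n).$$
For $u\in S^{2R}$, Cramer's rule shows that the coordinates of $u\omega$ in the basis $(u_j\omega)$ are at most $2^{N+1}$, so $u\omega\lesssim\Omega$. Hence $u^{\pm1}\Omega\lesssim\Omega$, and therefore $u^{-1}\Omega\asymp\Omega$, for $u\in S^R$. For $s\in S$ we also have $s\omega\asymp\omega$, and so $us\omega\asymp u\omega$. As $U$ preserves intersection numbers, we obtain
\begin{equation}\label{e:b}
(u\omega)^i(us\omega)^{k-i}\,\Omega^{n-k}\asymp b_k\qquad(u\in S^R,\ s\in S,\ 0\le i\le k\le n).
\end{equation}

Put $t_k:=b_{k+1}/b_k$ for $0\le k\le n-1$. Then $t_k\lesssim1$ because $\omega\lesssim\Omega$. Moreover $t_0\asymp1$, because $b_0=\sum_ju_j\omega\cdot\Omega^{n-1}\asymp b_1$ by~\eqref{e:b}.

\begin{claim}\label{cl:gap}
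For $1\le k\le n-1$, we have $t_{k-1}\lesssim R^2\,t_k$.
\end{claim}

To see this, consider for $u\in U$ the linear form on $V$ given by
$$\lambda_u(\beta):=\frac{(u\omega)^k\,\Omega^{n-k-1}\beta}{(u\omega)^k\,\Omega^{n-k}}.$$
Let $u\in S^R$ and $s\in S$, and let $\beta\le\Omega$ be a K\"ahler class. We pass from $\lambda_u(\beta)$ to $\lambda_{us}(\beta)$ by changing the $k$ factors $x=u\omega$ into $y=us\omega$ one at a time, in the numerator and the denominator together. Each change is bounded by Lemma~\ref{l:hodge} with $\Theta=x^iy^{k-1-i}\Omega^{n-k-1}$ for some $0\le i\le k-1$. By~\eqref{e:b},
$$q(x,y)\asymp b_{k+1},\qquad q(\Omega,\Omega)\asymp b_{k-1},\qquad q(x,\Omega)\asymp q(y,\Omega)\asymp b_k.$$
Therefore
\begin{equation}\label{e:step}
|\lambda_u(\beta)-\lambda_{us}(\beta)|\lesssim\varepsilon:=\frac{\sqrt{b_{k-1}b_{k+1}}}{b_k}=\sqrt{t_k/t_{k-1}}.
\end{equation}
Take $\beta=u_j\omega$ and add up~\eqref{e:step} along a word of length $R$ representing $u_j$. Since $\lambda_{u_j}(u_j\omega)\asymp t_k$ by~\eqref{e:b}, we get $\lambda_1(u_j\omega)\lesssim t_k+R\varepsilon$. Summing over $j$ gives
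$$1=\lambda_1(\Omega)\lesssim t_k+R\varepsilon.$$
But $t_k=\varepsilon\sqrt{t_{k-1}t_k}\lesssim\varepsilon$. So $1\lesssim R\varepsilon$, which is Claim~\ref{cl:gap}.

The claim and $t_0\asymp1$ give $1/t_{n-1}\lesssim R^{2(n-1)}$. Hence, for $u\in S^R$,
\[
\omega^{n-1}\cdot u\omega\lesssim\omega^{n-1}\Omega=\omega^n/t_{n-1}\lesssim R^{2(n-1)}.\qedhere
\]
\end{proof}

\subsection{Distortion of commutators}

\begin{proof}[Proof of Theorem~\ref{t:ess}]
By Lemma~\ref{l:unip} we may assume that $G$ is unipotent, and we keep the notation above. By~\eqref{e:ess}, it is enough to show that $c:=c(U)$ is at most $n-1$. We may assume that $c\ge1$. Choose a non-trivial iterated commutator $z=[g_1,\dots,g_c]$ of elements of $U$ (with $z=g_1$ if $c=1$). Since $\Gamma_cU=1$, this commutator is multiplicative in each variable. So there is an integer $L\ge1$ with
$$z^{m^c}=[g_1^m,\dots,g_c^m]\in S^{Lm}\qquad\text{for all }m\ge1.$$

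As $z$ is unipotent, $p(j):=\omega^{n-1}\cdot z^j\omega$ is a polynomial in $j\in\Z$. Suppose that it is constant. Any K\"ahler class $\alpha$ is dominated by a multiple of $\omega$, so $\omega^{n-1}\cdot z^j\alpha$ is bounded. K\"ahler classes of bounded degree form a bounded subset of $V$, so the sequence $z^j\alpha$ is bounded. Being polynomial in $j$, it is constant. Since K\"ahler classes span $V$, this gives $z=1$, a contradiction.

Thus $p$ is non-constant and positive on all of $\Z$, so it has degree at least $2$ and positive leading coefficient. Take $R$ large as in Proposition~\ref{p:growth}, and put $m:=\lfloor R/L\rfloor$. With constants independent of $R$, we find
$$R^{2c}\lesssim p(m^c)\lesssim R^{2(n-1)}.$$
Letting $R$ tend to infinity gives $c\le n-1$.
\end{proof}

\begin{remark}
Theorems~\ref{t:ess} and~\ref{t:class}(2) together give $c_\ess(G,X)\le n-\max\{\kappa(X),1\}$, which is the conjecture in its original form~\cite[Conjecture 1.4]{DLOZ1}.
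\end{remark}

\end{document}
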